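# A short proof that greedy dynamic matching earns half of the omniscient reward

Claude

*Autonomous unpublished manuscript*

**Abstract.** Arnosti and Simon proved that, in a Poisson matching market with homogeneous abandonment rates, a particular greedy policy earns half of the omniscient reward. Arnosti, Niazadeh, Nuti and Simon later obtained the same ratio for arbitrary rates. Both proofs rest on a lower bound for the probability that a set of types is available. We give a proof that needs no such bound. We price each agent at the expected loss that its removal causes to later arrivals, and the guarantee follows from a telescoping sum on each sample path. For arbitrary rates, the whole argument takes about a page. Linear programming duality and one integral then give the theorem for the exact policy of Arnosti and Simon.

## 1. Model and results

Agents of type $i$, from a finite set $I$, arrive on $(0,\infty)$ according to independent Poisson processes of rates $\lambda_i>0$. Put $\Lambda=\sum_i\lambda_i$. Agent $a$ has type $i_a$, arrival time $t_a$ and deadline $d_a$. Its patience $d_a-t_a$ is an independent exponential variable of rate $\mu_{i_a}\in(0,\infty)$. We ignore the null event that two of these times coincide.

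Call $a$ *alive* during $[t_a,d_a)$, **whether or not it has been matched**, and *waiting* while it is alive and unmatched. Write $a\to b$ if $t_a<t_b<d_a$. Such a pair can be matched for a reward $r_{i_ai_b}\in\mathbb R$. The matrix $r$ need not be symmetric.

A *greedy policy* has a fixed ordered list of acceptable types for each type $j$. An arriving agent of type $j$ finds the first type on its list that has a waiting agent, and is matched to one such agent, say the oldest. If there is none, it waits.

Let $R_T(\pi)$ be the expected reward of policy $\pi$ by time $T$. Let $\mathrm{OPT}_T$ be the expected weight of a maximum-weight matching of the agents that arrive by time $T$. The quantities $V(\pi)$ and $\mathrm{OMN}$ of [1] are defined as the limits of $R_T(\pi)/T$ and $\mathrm{OPT}_T/T$.

An instance has *homogeneous departures* if either

- all $\mu_i$ are equal, or
- $I$ splits into two sides, $\mu_i$ is constant on each side, and $r_{ij}\le0$ whenever $i$ and $j$ are on the same side.

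### Known results

The model is due to Collina et al. [3] and Aouad and Sarıtaç [4]. Collina et al. gave a competitive ratio of $1/8$, which Li, Wang and Yan [5] improved to $0.192$. Kessel et al. [6] attained $1/2$ with a single waiting type and showed that no online policy guarantees more.

The main theorem of Arnosti and Simon [1, Theorem 1] states that $V(\mathrm{ALG})\ge\frac12\mathrm{OMN}$ under homogeneous departures. Here ALG is a greedy policy defined by linear programming, which we recall in Section 4.

The strongest known result is due to Arnosti, Niazadeh, Nuti and Simon [2]. They attain $1/2$ for arbitrary rates with a greedy policy computable in polynomial time. As they describe it, their analysis rests on a new lower bound for the probability that some agent from a given set of types is available. They combine this with a linear programming relaxation of the benchmark, and obtain the policy either from a second linear program or from a fixed-point equation derived from duality.

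### What is new

We prove the following two statements. In each, $C$ is a constant independent of $T$.

**Theorem 1.** *Every instance has a greedy policy $\pi$ with $R_T(\pi)\ge\frac12\mathrm{OPT}_T-C$ for all $T$.*

**Theorem 2.** *If departures are homogeneous, then $R_T(\mathrm{ALG})\ge\frac12\mathrm{OPT}_T-C$ for all $T$. Hence $V(\mathrm{ALG})\ge\frac12\mathrm{OMN}$.*

Theorem 2 is the main theorem of [1], with the same policy and hypotheses. Theorem 1 gives the competitive ratio of [2]. We do not reprove their running time.

The contribution is the proof. The availability inequality, which is the key step of both [1] and [2], is not needed. Neither are stationary distributions, ergodicity, steady-state balance equations, or a separate linear program for the benchmark. One elementary lemma replaces them.

The proof of Theorem 1 involves no linear program and no subsets of types, and it computes no probability. A linear program appears in Theorem 2 only because ALG is defined by one. Apart from basic properties of Poisson processes, we use only Brouwer's theorem (for Theorem 1) and textbook linear programming (for Theorem 2).

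**Borrowed ideas.** Ranking matches by $r_{ij}-v_i-v_j$ appears in [1], and choosing $v$ as a fixed point appears in [2], so we claim no novelty for the policy. Splitting reward into prices and surplus is standard for prophet inequalities [7]. See [8] for additive vertex prices in matching and [9] for balanced prices in stationary markets. Our deletion step is a diminishing-returns argument of the kind used for greedy submodular allocation [10] and for windowed matching [11].

## 2. The deletion lemma

Fix any matrix of *scores* $s_{ij}\ge0$. For agents $a,b$, put $s(a,b)=s_{i_ai_b}$ if $a\to b$, and $s(a,b)=0$ otherwise. Define
$$
m_b(t)=\max_{c:\ t_c>t}s(c,b),
\qquad
L(a,t)=\sum_{b:\ t_b>t}\big(s(a,b)-m_b(t)\big)^+\quad(t\ge t_a).
$$
Thus $m_b(t)$ is the best score offered to $b$ by agents arriving after time $t$. The sum $L(a,t)$ is what later arrivals lose if $a$ is removed at time $t$ and those offers are their only alternatives. Neither quantity depends on a policy.

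The *price* of type $i$ is
$$
p_i(s)=\mathbb E\,L(a,0),
$$
where $a$ is an extra agent of type $i$ arriving at time $0$. Only agents $b$ with $a\to b$ contribute, and their expected number is $\Lambda/\mu_i$. Writing $\|\cdot\|$ for the largest absolute entry, we therefore have
$$
0\le p_i(s)\le\|s\|\,\Lambda/\mu_i,
\qquad
|p_i(s)-p_i(s')|\le2\|s-s'\|\,\Lambda/\mu_i. \tag{1}
$$

The value of $L(a,t)$ depends only on the type of $a$, its remaining patience $d_a-t$, and the agents arriving after $t$. Patience and arrivals are memoryless. So if $\tau$ is the time of the $k$th arrival, for any $k$, then on the event that $a$ is alive at $\tau$,
$$
\mathbb E\big[L(a,\tau)\mid\text{history up to }\tau\big]=p_{i_a}(s). \tag{2}
$$
The history consists of the arrivals, with their types, and the expired deadlines, up to and including time $\tau$.

Say that a greedy policy *follows* $s$ if the list of each type $j$ contains every $i$ with $s_{ij}>0$ and is sorted by nonincreasing $s_{ij}$.

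**Lemma.** *Let $v=p(s)$, $G=\sum_i\lambda_iv_i$ and $U_T=\sum_{b:\,t_b\le T}m_b(0)$.*

*(a) We have $GT-C\le\mathbb E\,U_T\le GT$, where $C=\|s\|\Lambda\sum_i\lambda_i/\mu_i^2$.*

*(b) Suppose that $\pi$ follows $s$, and that $r_{ij}=v_i+v_j+s_{ij}$ whenever $i$ is on the list of $j$. Then $R_T(\pi)\ge\mathbb E\,U_T$.*

**Proof.** Fix a sample path and an agent $b$. Start with the set of all agents, including future ones. As time passes, delete agents one at a time, never before they arrive. Track the maximum $y$ of $s(c,b)$ over undeleted agents $c$. Initially $y=m_b(0)$.

When $a$ is deleted at time $t$, this maximum falls from $\max\{s(a,b),y'\}$ to its new value $y'$. No agent arriving after $t$ has been deleted, so $y'\ge m_b(t)$. The fall is therefore
$$
\big(s(a,b)-y'\big)^+\le\big(s(a,b)-m_b(t)\big)^+. \tag{3}
$$
We apply this to two deletion schedules.

(a) *Delete each agent that arrives before $b$, at its arrival time.* Then (3) is an equality at every step, and $y$ ends at $0$. Hence
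$$
m_b(0)=\sum_{a:\ t_a<t_b}\big(s(a,b)-m_b(t_a)\big)^+.
$$
Sum over $b$ with $t_b\le T$. This shows that $U_T$ equals $\sum_{a:\,t_a\le T}L(a,t_a)$ minus the terms from pairs with $t_a\le T<t_b<d_a$.

By (2), the full sum has expectation $GT$. Each omitted term lies in $[0,\|s\|]$. In expectation, at most $\lambda_i/\mu_i$ agents of type $i$ are alive at $T$, and each sees $\Lambda/\mu_i$ further arrivals. This proves (a).

(b) *Delete each agent $a$ that $\pi$ matches strictly before $t_b$, at its match time $\tau_a$.* Two partners are deleted in either order, and $\tau_a=\infty$ if $a$ is never matched.

Let $g_b$ be the score of the match that $b$ makes on arrival, or $0$ if it makes none. At the end of the deletions, every undeleted $c$ with $s(c,b)>0$ is waiting when $b$ arrives. Since $\pi$ follows $s$, the final value of $y$ is $g_b$. By (3),
$$
m_b(0)\le g_b+\sum_{a:\ \tau_a<t_b}\big(s(a,b)-m_b(\tau_a)\big)^+.
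$$
Summing over $b$ with $t_b\le T$ gives
$$
U_T\le\sum_{b:\ t_b\le T}g_b+\sum_{a:\ \tau_a\le T}L(a,\tau_a).
$$
Matches occur at arrival times, are determined by the history, and involve only alive agents. Applying (2) at each arrival, we may therefore replace $L(a,\tau_a)$ by $v_{i_a}$ when taking expectations. Each match of types $(i,j)$ made by time $T$ then contributes $s_{ij}+v_i+v_j=r_{ij}$. So the right side has expectation $R_T(\pi)$. ∎

## 3. Proof of Theorem 1

For $v\ge0$, define scores $s^v_{ij}=(r_{ij}-v_i-v_j)^+$. By (1), the map $v\mapsto p(s^v)$ is continuous and sends the box $\prod_i[0,\|r\|\Lambda/\mu_i]$ into itself. By Brouwer's theorem it has a fixed point $v$. Put $s=s^v$.

Let $\pi$ give each type $j$ the list of those $i$ with $s_{ij}>0$, sorted by nonincreasing score. The Lemma gives $R_T(\pi)\ge GT-C$.

On the other hand, any match $a\to b$ earns at most $v_{i_a}+v_{i_b}+m_b(0)$. A matching uses each agent at most once, and all these terms are nonnegative. Hence
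$$
\mathrm{OPT}_T\le\mathbb E\sum_{a:\ t_a\le T}v_{i_a}+\mathbb E\,U_T\le2GT. \qquad ∎
$$

**Remark.** The same proof allows the patience of type $i$ to be any positive random variable $X_i$, with finite mean $1/\mu_i$, that is *new better than used*:
$$
\mathbb P(X_i>t+u)\le\mathbb P(X_i>t)\,\mathbb P(X_i>u)\qquad(t,u\ge0).
$$
Deterministic patience is an example. Since $L(a,t)$ is nondecreasing in $d_a$, equation (2) holds with equality at $\tau=t_a$ and with "$\le$" at later arrivals. These are the two forms that parts (a) and (b) need. The mean remaining patience is at most $1/\mu_i$, so $C$ is unchanged.

## 4. Proof of Theorem 2

### The policy ALG

We recall the definition from [1]. For nonempty $S\subseteq I$, put
$$
\rho_S=\sum_{i\in S}\lambda_i/\mu_i,\qquad\gamma_S=(1-e^{-\rho_S})/\rho_S.
$$
For $M\subseteq I^2$, let $\mathrm{LP}(M)$ be the maximum of $\sum r_{ij}x_{ij}$ over $n\in\mathbb R^I$ and $x\ge0$ supported on $M$, subject to
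$$
\mu_in_i+\sum_j(x_{ij}+x_{ji})=\lambda_i\qquad(i\in I), \tag{4}
$$
$$
\sum_{i\in S}x_{ij}\le\lambda_j\gamma_S\sum_{i\in S}n_i
\qquad\big(j\in I,\ S\ne\emptyset,\ S\times\{j\}\subseteq M\big). \tag{5}
$$
The feasible set is a nonempty polytope. Indeed, $x=0$ is feasible, (4) determines $n$ and gives $n_i\le\lambda_i/\mu_i$, and then (5) bounds $x$. Call $S$ *tight for $j$* if (5) holds with equality.

Start with $M=I^2$ and take an optimal vertex. If some set tight for some $j$ contains an $i$ with $x_{ij}=0$, remove $(i,j)$ from $M$ and repeat. When this stops, the sets tight for each $j$ are exactly the nonempty prefixes of a list, as the Appendix verifies. ALG is the greedy policy with these lists. Our proof applies however the choices in this procedure are made.

From now on, $M$ denotes the final set. Each removal keeps the current solution feasible, so
$$
\mathrm{LP}(M)\ge\mathrm{LP}(I^2). \tag{6}
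$$

The dual program has a variable $v_i$ for each constraint (4) and a variable $z_{Sj}\ge0$ for each constraint (5). It minimizes $\sum_i\lambda_iv_i$ subject to
$$
r_{ij}\le v_i+v_j+\sum_{S\ni i}z_{Sj}\qquad((i,j)\in M), \tag{7}
$$
$$
v_i=\sum_j\sum_{S\ni i}\lambda_jz_{Sj}\,\gamma_S/\mu_i\qquad(i\in I). \tag{8}
$$
In particular, $v\ge0$.

We use one standard consequence of Poisson thinning. The number of agents with type in $S$ that arrive in $(0,t)$ and are alive at $t$ is Poisson with mean
$$
\sum_{k\in S}\frac{\lambda_k}{\mu_k}(1-e^{-\mu_kt})\le\rho_S. \tag{9}
$$

### The dual values are the prices

Take an optimal dual solution $(v,z)$ for $M$, and put $s_{ij}=\sum_{S\ni i}z_{Sj}$. We check the hypotheses of the Lemma. Complementary slackness gives two facts.

- If $z_{Sj}>0$, then $S$ is tight for $j$, so it is a prefix of the list of $j$. Hence ALG follows $s$.
- If $i$ is on the list of $j$, then $x_{ij}>0$ by the stopping rule. Hence $r_{ij}=v_i+v_j+s_{ij}$.

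It remains to show that $p(s)=v$. First, if $z_{Sj}>0$, then all types in $S$ have the same departure rate. This is immediate if all rates are equal. In the two-sided case, each $i\in S$ has $r_{ij}\ge z_{Sj}>0$, so $S$ lies on the side opposite to $j$.

Let $a$ be the extra agent of type $i$ at time $0$, and suppose $a\to b$ with $b$ of type $j$. The sets $S$ with $z_{Sj}>0$ are nested, so
$$
\big(s(a,b)-m_b(0)\big)^+=\sum_{S\ni i}z_{Sj}\,
\mathbf 1\{\text{no agent }c\ne a\text{ has }i_c\in S\text{ and }c\to b\}.
$$
Agents of type $j$ arrive at rate $\lambda_j$. Independently of all other agents, $a$ is alive at time $t$ with probability $e^{-\mu_it}$. By (9),
$$
p_i(s)=\sum_j\sum_{S\ni i}\lambda_jz_{Sj}\int_0^\infty e^{-\mu_it}\,e^{-\rho_S(1-e^{-\mu_it})}\,dt.
$$
The substitution $u=1-e^{-\mu_it}$ shows that the integral equals $\gamma_S/\mu_i$. Thus $p(s)=v$ by (8). The Lemma and strong duality now give
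$$
R_T(\mathrm{ALG})\ge T\cdot\mathrm{LP}(M)-C. \tag{10}
$$

### The benchmark

This step is the dual calculation of [1], applied directly to a matching. Now let $(v,z)$ be an optimal dual solution for $I^2$. By (7), a match $a\to b$ earns at most
$$
v_{i_a}+v_{i_b}+\sum_Sz_{Si_b}\,\mathbf 1\{\text{some agent }c\text{ has }i_c\in S\text{ and }c\to b\}.
$$
Each agent is used at most once, so (9) gives
$$
\frac{\mathrm{OPT}_T}{T}\le\sum_i\lambda_iv_i+\sum_{j,S}\lambda_jz_{Sj}(1-e^{-\rho_S}).
$$
Multiplying (8) by $\lambda_i$ and summing over $i$ shows that the two sums on the right are equal. Hence $\mathrm{OPT}_T\le2T\cdot\mathrm{LP}(I^2)$. Together with (6) and (10), this proves Theorem 2. ∎

## Appendix: ALG is well defined

For completeness, we verify that the tight sets at the final vertex are the prefixes of a list. The argument condenses the one in [1].

The function $h(u)=u/(1-e^{-u})=\frac u2+\frac u2\coth\frac u2$, with $h(0)=1$, is convex and strictly increasing on $[0,\infty)$. This holds because $w\coth w$ is even and has second derivative $2(w\coth w-1)/\sinh^2w>0$.

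Fix $j$ and put
$$
f(S)=\sum_{i\in S}\big(h(\rho_S)x_{ij}-\lambda_jn_i\big),\qquad f(\emptyset)=0.
$$
Constraint (5) says that $f(S)\le0$, with equality for tight sets. Suppose that $A$ and $B$ are tight and neither contains the other. Then
$$
f(A\cup B)+f(A\cap B)-f(A)-f(B)\le0.
$$
On the left, the terms in $n$ cancel. For $i\in A\cap B$, the coefficient of $x_{ij}$ is nonnegative by convexity of $h$. For $i\in A\triangle B$, it is positive by strict monotonicity, and $x_{ij}>0$ by the stopping rule. So the left side is positive, a contradiction.

The sets tight for $j$ therefore form a chain of nonempty subsets of $P_j=\{i:x_{ij}>0\}$, and there are at most $|P_j|$ of them.

Eliminate $n$ using (4). Then $x$ is a vertex of a polytope in $\mathbb R^M$, so at least $|M|$ inequalities are tight. Exactly $|M|-\sum_j|P_j|$ of these are sign constraints, so at least $\sum_j|P_j|$ are of the form (5). Thus the chain for each $j$ has exactly $|P_j|$ members, one of each size. These are the prefixes of an ordering of $P_j$.

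Finally, [1] writes the program with slack variables, and its basic feasible solutions are our vertices. It makes no difference whether $n\ge0$ is imposed, because every feasible point has $n>0$. Indeed, if $n_i\le0$, then (5) forces $x_{ij}=0$ for all $j$. It also gives $\sum_kx_{ki}<\lambda_i$, since $n_k\le\lambda_k/\mu_k$ and $\gamma_S\rho_S<1$. This contradicts (4).
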